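# Proof of quantum stabilization in a driven chain of hard-core photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pumped, lossy chain of hard-core photons realizes the dissipative XY model. For a blue-detuned pump, mean-field theory predicts an antiferromagnetic instability. A first-order $1/z$ expansion and numerical simulations find instead a homogeneous state with short-range antiferromagnetic correlations. We prove this stabilization for the exact dynamics, at strong hopping, in a window that contains the tip of the unstable region. The infinite chain has a unique steady state, which is homogeneous and attracts every initial state. The Liouvillian gap is at least a fixed fraction of the loss rate, although the mean-field growth rate can exceed the loss rate by an arbitrarily large factor. We also obtain the antiferromagnetic correlation function in closed form, with an error bound uniform in distance.

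## I. Introduction

Arrays of nonlinear cavities allow photons to form correlated states sustained by pumping and loss. Their phase diagrams are usually mapped with a site-decoupled mean-field ansatz, which need not be reliable in low dimensions. The hard-core chain is a standard test case. Wilson *et al.* [1] found mean-field antiferromagnetic order in this model, but only short-range correlations in simulations of twelve sites.

Biondi, Lienhard, Blatter and Schmidt [2] addressed the infinite chain with a self-consistent expansion in the inverse coordination number $1/z$. At first order, they obtained a linearly stable homogeneous state in part of the unstable region and fitted its correlation length numerically. The expansion has no error bound at $z=2$. It also cannot exclude other steady states or a closing of the Liouvillian gap. Later work [3] lends numerical support to the same picture, as do studies of related regimes and models [4–6].

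Rigorous mixing results for dissipative lattices typically require dissipation to dominate the couplings, a weak perturbation of a controlled generator, or a special Hamiltonian [7–11]. The instability instead occurs where both hopping and pump exceed the loss rate. To our knowledge, its fate has not been determined rigorously anywhere in the unstable region.

In this paper, we do so for strong hopping and a pump near the upper band edge. We replace the linear stability of an approximate state by global exponential relaxation of the exact dynamics, and the fitted correlation length by a formula. The main new ingredient is a bound showing that the incoherent photons stay dilute above the mean-field threshold.

Section II defines the model and Section III states the diluteness bound. Section IV locates the instability, Section V presents the results, and Section VI concludes. The proofs are in the appendices.

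## II. Model

We consider a ring of $N$ cavities, or the infinite chain, with $a_j=\sigma_j^-$, $n_j=a_j^\dagger a_j$ and

$$H=\sum_j\Big[-\Delta n_j+f(a_j+a_j^\dagger)-\frac J2\big(a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j\big)\Big].\tag{1}$$

Observables evolve with $T_t=e^{t\mathcal L}$, where

$$\mathcal LO=i[H,O]+\kappa\sum_j\big(a_j^\dagger Oa_j-\tfrac12\{n_j,O\}\big).\tag{2}$$

This is the model of Ref. [2] with $z=2$. We take $f\ge0$, since a pump phase only rotates the $x$ and $y$ axes.

Let $\nu=\Delta-J$ be the detuning from the upper band edge, and let $\delta=\nu+f^2/J$. We work in the window

$$0\le f\le\varepsilon J,\qquad |\nu|\le2\varepsilon^2J,\qquad \varepsilon^{11/5}J\le\kappa\le\varepsilon^2J,\tag{3}$$

where $\varepsilon\le\varepsilon_0$ and $\varepsilon_0$ is a small absolute constant. The constants $C,c>0$ and those implied by $O(\cdot)$ are also absolute. Derivations use units with $J=1$.

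## III. Fluctuations around the coherent field

Define $b_j=a_j-f/2$ and $d_j=b_j+b_{j+1}$. These operators all commute, and $d_j$ measures how far the fluctuation $b_j$ is from being staggered. Direct substitution gives

$$H=-\tfrac12\sum_jd_j^\dagger d_j-\nu\sum_jn_j+\tfrac12Nf^2,\tag{4}$$

$$\mathcal Lb_0=(i\nu-\kappa/2)a_0+\tfrac i2(1-2n_0)(d_0+d_{-1}).\tag{5}$$

The hard-core constraint $a_0^2=0$ becomes

$$b_0^2=-fb_0-f^2/4.\tag{6}$$

For a translation-invariant state, set

$$\beta=\langle b_0\rangle,\quad \eta=\langle b_0^\dagger b_0\rangle,\quad E=\langle d_0^\dagger d_0\rangle,\quad \psi_r=(-1)^r\langle b_0b_r\rangle.\tag{7}$$

Since $\langle d_0\rangle=2\beta$, we have $|\beta|\le\sqrt E/2$.

For $r\neq0$, the loss acts separately on the two factors of $b_0b_r$, and $\mathcal Lb_0$ commutes with $b_r$. Hence $\mathcal L(b_0b_r)=b_r\mathcal Lb_0+b_0\mathcal Lb_r$. For $r\ge1$ this gives the exact equation

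$$\dot\psi_r=(2i\nu-\kappa)\Big[\psi_r+(-1)^r\frac{f\beta}2\Big]-i\nabla^2\psi_r-i(-1)^r\big\langle(b_r+b_{-r})n_0(d_0+d_{-1})\big\rangle,\tag{8}$$

where $\nabla^2\psi_r=\psi_{r+1}-2\psi_r+\psi_{r-1}$. Rather than truncating the last term, we bound it by $\eta$ and $E$. Appendix A shows that the resulting inequalities close.

**Lemma 1 (diluteness).** *Assume (3) and $N\ge3/\varepsilon$, and put $\lambda=\varepsilon^3/\kappa$. For every translation-invariant initial state,*

$$\eta(t)+\varepsilon^{-2}E(t)\le C\big(\lambda^3+\varepsilon^{-2}e^{-\kappa t/20}\big).\tag{9}$$

## IV. Mean-field instability

We first check that the window (3) contains the instability. With $\phi_j=\langle a_j\rangle$, $Z_j=\langle\sigma_j^z\rangle$ and $F_j=f-(\phi_{j+1}+\phi_{j-1})/2$, the mean-field equations read

$$\dot\phi_j=(i\Delta-\kappa/2)\phi_j+iF_jZ_j,\qquad \dot Z_j=-\kappa(1+Z_j)+2i(F_j^*\phi_j-F_j\phi_j^*).\tag{10}$$

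A homogeneous fixed point satisfies

$$\phi=-\frac{fZ}{\Delta-Z+i\kappa/2},\qquad Z=-\frac D{D+2f^2},\qquad D=(\Delta-Z)^2+\frac{\kappa^2}4 .$$

The equation for $Z$ is a contraction on $[-1,0]$. The fixed point is therefore unique, with $D=4+O(\varepsilon^2)$ and $1+Z=f^2/2+O(\varepsilon^4)$.

Perturb $(\phi,\phi^*,Z)$ by $(p,\bar p,s)(-1)^je^{\Gamma t}$. With $\mu=\Gamma+\kappa/2$, $\omega=\Delta+Z$, $F=f-\phi$ and $F'=f-2\phi$, linearization gives

$$(\mu-i\omega)p=iFs,\quad(\mu+i\omega)\bar p=-iF^*s,\quad(\mu+\kappa/2)s=2i(F'^*p-F'\bar p).$$

Since $FF'^*=f^2(\Delta+i\kappa/2)(\omega-i\kappa/2)/D$, the characteristic equation is

$$\mu^2+\omega^2+\frac{4f^2\Delta\omega}D+\frac{f^2\kappa\,(\mu\kappa-2\omega^2)}{D\,(\mu+\kappa/2)}=0.\tag{11}$$

For $\kappa/2\le\mu\le\varepsilon^2$, the left side equals $\mu^2+\delta^2-f^4/4+O(\varepsilon^6)$. Thus, if $\delta^2+\kappa^2/4<f^4/4-C\varepsilon^6$, the $k=\pi$ mode grows at a real rate $\Gamma>0$ with

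$$(\Gamma+\kappa/2)^2=\frac{f^4}{4J^2}-\delta^2+O(\varepsilon^6J^2).\tag{12}$$

The natural control parameter is $A=f^2/(\kappa J)$. At $\delta=0$ the threshold is $A\simeq1$, and $\Gamma\simeq(A-1)\kappa/2$. For small $\kappa/J$, the window covers this unstable lobe from its tip, $f/J\simeq(\kappa/J)^{1/2}$, up to $f/J=(\kappa/J)^{5/11}$. There $A=\varepsilon^{-1/5}$, so $\Gamma/\kappa$ is unbounded as $\varepsilon\to0$.

## V. Exact steady state beyond mean field

The exact dynamics shows no instability anywhere in the window.

**Theorem 1 (stabilization).** *Assume (3). The infinite chain, and every ring with $N\ge C(J/\kappa)\ln(1/\varepsilon)$, has a unique steady state, which is translation invariant. For any $O$ supported on a finite set $X$,*

$$\|T_tO-\langle O\rangle_{\rm ss}\|\le\frac4\varepsilon\,|X|\,\|O\|\,e^{-\kappa t/1100}.\tag{13}$$

*In particular, the Liouvillian gap of these rings is at least $\kappa/1100$. On the infinite chain, if $O$ and $O'$ are supported on intervals $X$ and $X'$ at distance $r$, then*

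$$|\langle OO'\rangle_{\rm ss}-\langle O\rangle_{\rm ss}\langle O'\rangle_{\rm ss}|\le\frac C\varepsilon\,|X|\,\|O\|\|O'\|\,e^{-c\kappa r/J}.\tag{14}$$

The norm bound (13) holds for all initial states, including antiferromagnetically ordered ones. It rules out ordered steady states of any period, bistability and limit cycles.

The proof, given in Appendix B, rests on a simple count. During one relaxation time, a disturbance spreads over about $J/\kappa$ sites. By Lemma 1, such a region ends up with about $\lambda^3/\kappa\le\varepsilon^{1/5}$ incoherent photons. Its state is then almost pure and almost independent of the initial state, so it cannot pass on a memory of the disturbance.

We next consider the connected correlators $C_r^\alpha=\langle\sigma_0^\alpha\sigma_r^\alpha\rangle-\langle\sigma_0^\alpha\rangle^2$ and the second-order coherence $g_r^{(2)}=\langle n_0n_r\rangle/\langle n_0\rangle^2$.

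**Theorem 2 (correlations).** *Assume (3) with $f=\varepsilon J$, so that $1\le A\le\varepsilon^{-1/5}$. Let $q$ be the small solution of*

$$\cosh q=1+\frac{\delta+i\kappa/2}J,\qquad\operatorname{Re}q>0 .$$

*In the steady state of the infinite chain, uniformly in $r\ge1$,*

$$C_r^y=(-1)^r\frac{f^2}{2J^2}\Big[\operatorname{Re}e^{-qr}+O\big(A^4\varepsilon^{1/4}\big)\Big],\tag{15}$$

*and $C_r^x=-C_r^y+O(A^3\varepsilon^3)$. Moreover,*

$$C_r^y=(-1)^r\frac{f^2}{2J^2}\Big[1+O\big(r\sqrt{A^3\varepsilon}\big)\Big],\qquad \sqrt{g_r^{(2)}}=1-(-1)^r+O\big(r\sqrt{A^3\varepsilon}\big).\tag{16}$$

Equation (15) determines the whole profile when $A\ll\varepsilon^{-1/16}$. This includes any fixed ratio of pump strength to threshold as $\kappa/J\to0$. The decay length of the profile is

$$\xi=\frac1{\operatorname{Re}q}\simeq\Big(\frac{J}{\delta+\sqrt{\delta^2+\kappa^2/4}}\Big)^{1/2},$$

which equals $\sqrt{2J/\kappa}$ at $\delta=0$. The pump enters only through the amplitude and the shift $f^2/J$ in $\delta$. Nothing in Eq. (15) marks the mean-field threshold.

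Equation (16) is informative throughout the window, because $A^3\varepsilon\le\varepsilon^{2/5}$. Over a range that diverges as $\varepsilon\to0$, photons are bunched at odd distances, $g^{(2)}\to4$, and blockaded at even distances, $g^{(2)}\to0$. The connected part of the first-order coherence is at most $\eta$, so it is subleading in this regime.

These results have a simple interpretation. Mean-field theory treats the scattering of pump photons into pairs near $k=\pi$ as parametric gain. In the exact chain, Eq. (6) instead pins the pair amplitude at contact, $\psi_0\simeq-f^2/4J^2$. The pairs then spread and decay without being amplified. The hard-core suppression of contact is familiar from photon fermionization in small arrays [12]. Here it is shown to control the infinite system above the mean-field threshold.

## VI. Summary and conclusion

We have proved that quantum fluctuations remove the antiferromagnetic instability of the driven hard-core chain near its upper band edge. The exact steady state is unique, homogeneous and gapped, with antiferromagnetic correlations given by Eq. (15).

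The result is asymptotic in $J/\kappa$. We have not evaluated $\varepsilon_0$, and the proof does not reach the value $J/\kappa=2.25$ studied in Ref. [2] or the strongly pumped part of the unstable region. Two dimensions also remain open, since a light cone there contains about $(J/\kappa)^2$ sites and the count in Section V no longer suffices.

## Appendix A: Proof of Lemma 1

Write $\|O\|_\rho=\langle O^\dagger O\rangle^{1/2}$. We repeatedly use $|\langle O'O\rangle|\le\|O'^\dagger\|_\rho\|O\|_\rho$ and $\|O'O\|_\rho\le\|O'\|\|O\|_\rho$.

For $B=\sum_jy_jb_j$, we have $[B,B^\dagger]=\sum_j|y_j|^2(1-2n_j)\le|y|_2^2$, where $|y|_p$ is the $\ell^p$ norm. Hence

$$\|B^\dagger O\|_\rho\le|y|_2\|O\|_\rho+\|BO\|_\rho,\qquad \|B^\dagger\|_\rho\le|y|_2+|y|_1\sqrt\eta.\tag{A1}$$

**Number and energy balance.** Define

$$n=\langle n_0\rangle=\tfrac14f^2+f\operatorname{Re}\beta+\eta,\qquad h=\tfrac12E+\nu n,$$
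$$\chi=\langle d_0^2\rangle=2(\psi_0-\psi_1),\qquad G=\langle(n_0+n_1)d_0\rangle .$$

Hopping conserves the total photon number, and $\mathcal LH=-\kappa H+\frac{\kappa f}2\sum_j(a_j+a_j^\dagger)$. Together with Eqs. (4) and (5), these facts give

$$\dot n=-\kappa n-2f\operatorname{Im}\beta,\qquad \dot h=-\kappa(h+f\operatorname{Re}\beta),$$
$$\dot\beta=(i\nu-\kappa/2)(f/2+\beta)+2i\beta-iG.\tag{A2}$$

Let $S=a_0+a_1=d_0+f$. Expanding the identity $(n_0+n_1)S=S^\dagger S^2/2$ yields

$$G=\tfrac f2\chi-2f\eta+\tfrac12\langle d_0^\dagger d_0^2\rangle+fE+f^2\beta=\tfrac f2\chi-2f\eta+O\big(E+\varepsilon^2\sqrt E\big).$$

Using the real part of (A2) in $\dot\eta=\dot n-f\operatorname{Re}\dot\beta$, we find

$$\dot\eta=-\kappa\eta-\tfrac{f^2}2\operatorname{Im}\chi+O\big(\varepsilon E+\varepsilon^3\sqrt E\big).\tag{A3}$$

The imaginary part of (A2) gives

$$2\operatorname{Re}\beta=\operatorname{Im}\dot\beta-\tfrac12\nu f+\operatorname{Re}G+O(\varepsilon^2\sqrt E).$$

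On inserting this into $\dot h$, the constants $\pm\nu f^2/4$ cancel, and

$$\frac d{dt}\Big[h+\tfrac{\kappa f}2\operatorname{Im}\beta\Big]=-\kappa\Big[\tfrac12E+(\nu-f^2)\eta+\tfrac{f^2}4\operatorname{Re}\chi+O\big(\varepsilon E+\varepsilon^3\sqrt E\big)\Big].\tag{A4}$$

**Elimination of $\chi$.** We now show that $\chi$ is a time derivative up to a small error. Fix an integer $1\le R\le1/\varepsilon$, and put $x_r=(R+1-r)/R$ and $\Psi=\sum_{r=1}^Rx_r\psi_r$. Summation by parts gives

$$\sum_{r=1}^Rx_r\nabla^2\psi_r=\frac\chi2+\frac{\psi_{R+1}-\psi_1}R .$$

Since $\psi_{r+1}-\psi_r=(-1)^{r+1}\langle b_{-r}d_0\rangle$, Eq. (A1) implies

$$\frac{|\psi_{R+1}-\psi_1|}R\le\sqrt E\big(R^{-1/2}+\sqrt\eta\big),\qquad|\Psi|\le\sqrt{R\eta}+R\eta .$$

Multiply Eq. (8) by $x_r$ and sum. The $\beta$ term is $O(\varepsilon^3R\sqrt E)$. The last term involves $B=\sum_{r=1}^R(-1)^rx_r(b_r+b_{-r})$, which does not act on site $0$. Using $a_0=f/2+b_0$, it is bounded by

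$$|\langle a_0^\dagger B\,a_0(d_0+d_{-1})\rangle|\le2\sqrt E\,\|B^\dagger a_0\|_\rho\le C\sqrt E\big(\varepsilon\sqrt R+R\sqrt\eta\big).$$

Introduce

$$u=\eta+E/\varepsilon^2,\qquad\Omega=\sqrt{u/R}+Ru .$$

Because $\eta\le u$, $\sqrt E\le\varepsilon\sqrt u$ and $\varepsilon R\le1$, each of these errors is $O(\varepsilon\Omega)$. So is $\varepsilon^2|\Psi|$. Therefore

$$\chi=2i\dot\Psi+O(\varepsilon\Omega).\tag{A5}$$

Likewise, $\varepsilon E+\varepsilon^3\sqrt E=O(\varepsilon^3\Omega)$.

**Lyapunov function.** We absorb the time derivatives into a modified energy,

$$W=4\big(\eta+f^2\operatorname{Re}\Psi\big)+\frac1{\varepsilon^2}\Big[h-\frac{\nu f^2}4+\frac{\kappa f}2\operatorname{Im}\beta-\frac{\kappa f^2}2\operatorname{Im}\Psi\Big].$$

The definition of $W$ and Eqs. (A3)–(A5) give

$$W=\Big(4+\frac\nu{\varepsilon^2}\Big)\eta+\frac E{2\varepsilon^2}+O(\varepsilon\Omega),$$
$$\dot W=-\kappa\Big[\Big(4+\frac{\nu-f^2}{\varepsilon^2}\Big)\eta+\frac E{2\varepsilon^2}\Big]+O(\varepsilon^3\Omega).$$

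By (3), both coefficients of $\eta$ lie in $[1,6]$, and $\varepsilon\le\lambda\le\varepsilon^{4/5}$. Hence there is a constant $C_1\ge1$, independent of $R$, such that

$$\tfrac12u-C_1\lambda\Omega\le W\le6u+C_1\lambda\Omega,\qquad\dot W\le-\kappa\big(\tfrac12u-C_1\lambda\Omega\big).$$

Choose $R=\lfloor1/(16C_1\lambda)\rfloor$, which lies in $[1,1/\varepsilon]$ for small $\varepsilon$. Young's inequality gives

$$C_1\lambda\Omega\le\frac u8+\frac{4C_1^2\lambda^2}R\le\frac u8+C\lambda^3 .$$

It follows that

$$\tfrac38u-C\lambda^3\le W\le7u+C\lambda^3,\qquad\dot W\le-\frac\kappa{20}W+C\kappa\lambda^3 .$$

Integrating, with $u(0)\le C/\varepsilon^2$, proves Eq. (9). ∎

## Appendix B: Proof of Theorem 1

We use an oscillation seminorm, in the tradition of Refs. [7,9,13]. Turning local forgetting into global mixing by telescoping is also the idea behind Proposition V.5 of Ref. [14]. Here the required local forgetting comes from Lemma 1.

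**Locality.** We need the following Lieb–Robinson bound [15]. Let $O$ be supported on a union $X$ of at most two intervals, and let $X_r$ be its $r$-neighborhood. Let $O^{(r)}(t)$ evolve with the on-site terms and the bonds inside $X_r$ only. Then

$$\|T_tO-O^{(r)}(t)\|\le\frac{(4t)^{r+1}}{(r+1)!}\|O\|\le e^{-r}\|O\|\qquad(r\ge30t).\tag{B1}$$

Indeed, at most four bonds leave $X_{r-1}$. Each acts as a commutator of norm at most one and annihilates $O^{(r-2)}$. With $O^{(-1)}=0$, Duhamel's formula gives

$$\|O^{(r)}(t)-O^{(r-1)}(t)\|\le4\int_0^t\|O^{(r-1)}(s)-O^{(r-2)}(s)\|\,ds .$$

The same estimate applies to $T_tO-O^{(r)}$, with $r$ increased by one on the right. Iteration proves (B1), which also defines $T_t$ on the infinite chain.

**Local forgetting.** Let $|v\rangle$ be the eigenvector of $b^\dagger b$ with the smaller eigenvalue. Let $P_\Lambda$ project all sites of $\Lambda$ onto $|v\rangle$. The larger eigenvalue is at least $\langle1|b^\dagger b|1\rangle\ge1$, so

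$$1-P_\Lambda\le\sum_{j\in\Lambda}b_j^\dagger b_j .$$

Set $\tau=100\ln(1/\varepsilon)/\kappa$ and $\ell=\lceil30\tau\rceil$. Consider first a ring of $9\ell$ sites. The expectation of $T_\tau\sum_jb_j^\dagger b_j$ is unchanged if the initial state is averaged over translations. Lemma 1 therefore bounds the norm of this positive operator by $C\ell\lambda^3$.

Now let $N\ge9\ell$, and let $\Lambda$ be an interval of at most $6\ell$ sites. By (B1), the evolutions of $1-P_\Lambda$ on both rings are close to the same truncated evolution. Hence

$$\|T_\tau(1-P_\Lambda)\|\le\theta:=C\ell\lambda^3+2e^{-\ell}\le C\varepsilon^{1/5}\ln(1/\varepsilon).\tag{B2}$$

**Contraction.** Divide the ring into blocks $\alpha$ of lengths between $\ell$ and $2\ell$. Let $\Pi_\alpha O$ be the partial expectation of $O$ in the product state $|v\rangle$ on block $\alpha$, tensored with the identity there. These maps are commuting contractions. Define

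$$\operatorname{osc}_\alpha O=\|O-\Pi_\alpha O\|,\qquad\operatorname{osc}O=\sum_\alpha\operatorname{osc}_\alpha O .$$

For a union $\Lambda$ of blocks, telescoping gives $\|O-\Pi_\Lambda O\|\le\sum_{\alpha\subset\Lambda}\operatorname{osc}_\alpha O$. Also, $\operatorname{osc}_\alpha O\le2\|O-O'\|$ whenever $O'$ acts trivially on $\alpha$.

Fix $\alpha$, and let $\Lambda_k$ consist of the blocks within block distance $k$ of it. Up to a multiple of the identity, $O=\sum_{k\ge0}O_k$, where

$$O_0=O-\Pi_{\Lambda_1}O,\qquad O_k=\Pi_{\Lambda_k}O-\Pi_{\Lambda_{k+1}}O\quad(k\ge1).$$

For $k\ge1$, the support of $O_k$ is more than $k\ell$ sites from $\alpha$. Equation (B1) gives $\operatorname{osc}_\alpha T_\tau O_k\le2e^{-k\ell}\|O_k\|$.

For $k=0$, put $P=P_{\Lambda_1}$. Since $PO_0P=0$, we have $O_0=(1-P)O_0+PO_0(1-P)$. The Schwarz inequality for unital completely positive maps and (B2) give, for any $K$,

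$$\|T_\tau(K(1-P))\|^2\le\|T_\tau((1-P)K^\dagger K(1-P))\|\le\theta\|K\|^2 .$$

Applying this bound and its adjoint, we get $\|T_\tau O_0\|\le2\sqrt\theta\,\|O_0\|$. Altogether,

$$\operatorname{osc}_\alpha T_\tau O\le4\sqrt\theta\sum_{|\gamma-\alpha|\le1}\operatorname{osc}_\gamma O+2\sum_{|\gamma-\alpha|\ge2}e^{-(|\gamma-\alpha|-1)\ell}\operatorname{osc}_\gamma O .$$

Summing over $\alpha$ yields, for small $\varepsilon$,

$$\operatorname{osc}T_\tau O\le\big(12\sqrt\theta+8e^{-\ell}\big)\operatorname{osc}O\le\varepsilon^{1/11}\operatorname{osc}O .$$

**Conclusion.** Initially, $\operatorname{osc}O\le2|X|\|O\|$. Thus $T_tO$ lies within $2|X|\|O\|\varepsilon^{\lfloor t/\tau\rfloor/11}$ of a multiple of the identity. Evaluating in any steady state identifies this multiple up to the same error. Since $\varepsilon^{t/(11\tau)}=e^{-\kappa t/1100}$, Eq. (13) follows.

Equation (13) implies uniqueness, and hence translation invariance. Applied to eigenoperators, it gives the gap. By (13) and (B1), the steady-state expectations of local observables form Cauchy sequences in $N$. Their limits define a stationary state of the infinite chain obeying (13), which is therefore unique.

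Clustering follows by the usual argument [16]. For $r\ge4$, take $k=\lfloor r/2\rfloor-1$ and $t=k/30$. The truncated evolution of $OO'$ factorizes into $O^{(k)}O'^{(k)}$. By stationarity and (B1), its expectation is within $e^{-k}\|O\|\|O'\|$ of $\langle OO'\rangle_{\rm ss}$. Replacing $O^{(k)}$ by $\langle O\rangle_{\rm ss}$, using (B1) and (13), gives (14). For $r<4$ the bound is trivial. ∎

## Appendix C: Proof of Theorem 2

Now $f=\varepsilon$ and $\lambda=A\varepsilon$. Taking $t\to\infty$ and then $N\to\infty$ in Lemma 1 gives

$$\eta\le CA^3\varepsilon^3,\qquad E\le CA^3\varepsilon^5,\qquad n=\tfrac14f^2\big[1+O(A^3\varepsilon)\big].\tag{C1}$$

Since $\sigma^y=i(b-b^\dagger)$ and $\sigma^x=f+b+b^\dagger$,

$$C_r^y=-2(-1)^r\operatorname{Re}\psi_r+O(\eta),\qquad C_r^x=-C_r^y+O(\eta).\tag{C2}$$

By Eq. (6), $\psi_0=-f^2/4+O(\varepsilon\sqrt E)$.

**Short distances.** The operator $b_r-(-1)^rb_0$ is an alternating sum of $r$ operators $d_j$. Hence $|\psi_r-\psi_0|\le Cr\sqrt E$. Using $a_0^2=0$, we also obtain

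$$\big\|a_0a_r-\tfrac f2[1-(-1)^r]a_0\big\|_\rho\le r\sqrt E .$$

Together with (C1) and (C2), these estimates prove Eq. (16). The same alternating sum and Eq. (6) give

$$\|b_jb_k\|_\rho\le C\big(\varepsilon^2+|j-k|\sqrt E\big).\tag{C3}$$

**Green's function.** Let $\zeta=2\delta+i\kappa$ and $w=e^{-q}$. For fixed $r_0\ge1$, set

$$x_r=\frac{w^{|r-r_0|}-w^{r+r_0}}{w^{-1}-w}.$$

Then $x_0=0$, $x_1=w^{r_0}$ and $(\zeta-\nabla^2)x_r=\mathbf 1_{r=r_0}$. Summation by parts gives

$$\sum_{r\ge1}x_r(\nabla^2-\zeta)\psi_r=w^{r_0}\psi_0-\psi_{r_0}.\tag{C4}$$

We will show that the left side is $O(A^4\varepsilon^{9/4})$.

Write $q=q'+iq''$. We have $|q|\le C\varepsilon$ and $2\sinh q'\sin q''=\kappa$, so $q'|q|\ge\kappa/4$. Furthermore,

$$|x_r|\le\frac2{|q|}e^{-q'|r-r_0|},\qquad|x_{r+1}-x_r|\le Ce^{-q'|r-r_0|}.\tag{C5}$$

Thus $|x|_1\le C/\kappa$ and $\sum_r|x_{r+1}-x_r|\le C\varepsilon/\kappa$.

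Put $y_j=(-1)^jx_{|j|}$. The stationary form of Eq. (8) gives

$$\sum_{r\ge1}x_r(\nabla^2-2\nu-i\kappa)\psi_r=-V+O\big(\varepsilon^3\sqrt E/\kappa\big),\tag{C6}$$

where $V=\sum_jy_j\langle b_jn_0(d_0+d_{-1})\rangle$.

**The nonlinear term.** Define

$$B=\sum_{j\ne0,1}y_jb_j,\qquad B'=\sum_{j\ne0,1}y_{j-1}b_j .$$

Translate the $d_{-1}$ term in $V$ by one site, and separate the two terms with coefficient $\pm x_1$. This gives

$$V=\langle B(n_0-n_1)d_0\rangle+\langle(B+B')n_1d_0\rangle+O(\sqrt E).$$

Because the signs alternate, $\|B+B'\|\le C\varepsilon/\kappa$. The second term is therefore at most $\sqrt n\,\|B+B'\|\sqrt E\le CA\sqrt E$.

For the first term, let $m=b_0-b_1=2b_0-d_0$. The identities $(n_0-n_1)S=m^\dagger S^2/2$ and $2(n_0-n_1)=m^\dagger S+S^\dagger m$ imply

$$\langle B(n_0-n_1)d_0\rangle=\tfrac12\langle m^\dagger BSd_0\rangle-\tfrac f2\langle d_0^\dagger Bm\rangle-\tfrac{f^2}2\langle Bm\rangle.\tag{C7}$$

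Since $\|B\|\le C/\kappa$, the middle term is $O(\varepsilon\sqrt{E\eta}/\kappa)=O(A^4\varepsilon^3)$. The last term equals

$$-f^2\langle Bb_0\rangle+O(A\sqrt E)=-2f^2\sum_{r\ge1}x_r\psi_r+O\big(A^{5/2}\varepsilon^{5/2}\big).$$

This term produces the shift from $\nu$ to $\delta$.

The first term in (C7) is at most $\sqrt E\,\|B^\dagger m\|_\rho$. To bound it, split $B=\sum_IB_I$ into intervals of length $\ell_0=\lceil\varepsilon^{-1/2}\rceil$. Put $Y_I=\ell_0\max_{j\in I}|y_j|$. By (C5) and $q'\ell_0\le1$, we have $\sum_IY_I\le C/\kappa$.

The coefficients of $B_I$ have $\ell^2$ norm at most $\varepsilon^{1/4}Y_I$. Since $m$ commutes with $B_I$, Eq. (C3) gives

$$\|B_I^2m\|_\rho\le CY_I^2A^{3/2}\varepsilon^2 .$$

By the Cauchy–Schwarz inequality and (A1),

$$\|B_Im\|_\rho^2\le\|m\|_\rho\|B_I^\dagger B_Im\|_\rho\le\|m\|_\rho\big(\varepsilon^{1/4}Y_I\|B_Im\|_\rho+\|B_I^2m\|_\rho\big).$$

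As $\|m\|_\rho\le2\sqrt\eta$, this implies $\|B_Im\|_\rho\le CY_IA^{3/2}\varepsilon^{7/4}$. By (A1), the same bound holds for $\|B_I^\dagger m\|_\rho$. Summing over $I$ yields

$$\sqrt E\,\|B^\dagger m\|_\rho\le CA^4\varepsilon^{9/4}.$$

All the other errors are bounded by this one. Hence

$$V=-2f^2\sum_{r\ge1}x_r\psi_r+O\big(A^4\varepsilon^{9/4}\big).$$

Equations (C4) and (C6) now give

$$\psi_{r_0}=-\tfrac14f^2e^{-qr_0}+O\big(A^4\varepsilon^{9/4}\big),$$

uniformly in $r_0$. Inserting this into (C2) proves Eq. (15). ∎
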